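\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\title{OPTIMAL WEAK RICCI PINCHING AND SPHERE THEOREMS FOR SUBMANIFOLDS IN SPACE FORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M^n$ $(n\geq3)$ be a compact submanifold with mean curvature $H$ in a simply connected space form of curvature $c\geq0$, and let $\rho_k$ be the average of the $k$ smallest eigenvalues of its Ricci tensor. For every $(n,k)\neq(3,1)$ we find the least constant $\delta(n,k)$ such that $\rho_k>\delta(n,k)(c+H^2)$ forces $M$ to be homeomorphic to a sphere. In particular, the sphere theorem of Xu and Gu holds with $\rho_{[n/2]}$ in place of the Ricci curvature, and $[n/2]$ cannot be increased. In the remaining case we prove that $Ric_M\geq\frac78(c+H^2)$ implies that $M^3$ is diffeomorphic to $S^3$. This constant cannot be lowered to $\frac34$.
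\end{abstract}

\section{Introduction}

A basic problem on submanifolds is to find the exact amount of curvature pinching that singles out the sphere. Let $M^n$ be a compact submanifold of the simply connected space form $F^{n+p}(c)$, $c\geq0$. We write $H$ for its normalized mean curvature and $S$ for the squared norm of its second fundamental form. Lawson and Simons \cite{LS} obtained sphere theorems from upper bounds on $S$ by excluding stable currents, and Shiohama and Xu \cite{SX} sharpened the bound by letting it depend on $H$. The following differentiable version is due to Gu and Xu \cite{GX1} and, for $c=0$, independently to Andrews and Baker \cite{AB}.

\hd{Theorem A.} \emph{If $n\geq4$, $M$ is oriented and $S<2c+\frac{n^2H^2}{n-1}$, then $M$ is diffeomorphic to $S^n$.}
\medskip

Pinching of the Ricci curvature goes back to Ejiri's work on minimal submanifolds \cite{Ejiri}. For $n\geq4$ put
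$$\varepsilon_n=0\quad(n\mbox{ even}),\qquad \varepsilon_n=\frac{4}{n^3-2n^2-n-2}\quad(n\mbox{ odd}).$$
Xu and Gu \cite{XG1,XG2} proved the next theorem with the constant $n-2$. The correction $\varepsilon_n$ was found by Xu, Leng and Gu \cite{XLG}.

\hd{Theorem B.} \emph{If $n\geq4$ and $Ric_M>(n-2-\varepsilon_n)(c+H^2)$, then $M$ is homeomorphic to a sphere.}
\medskip

This constant is sharp, and the borderline cases were classified by Dajczer and Vlachos \cite{DV} and by Ge, Tao and Zhou \cite{GTZ}. One may still ask for less than a bound on every Ricci curvature. For $1\leq k\leq n$, let $\rho_k$ be the average of the $k$ smallest eigenvalues of the Ricci tensor. Then $k\rho_k$ is the minimum of the $k$-th weak Ricci curvature of \cite{GX1}, and
$$Ric_{\min}=\rho_1\leq\rho_2\leq\cdots\leq\rho_n=R/n,$$
where $R$ is the scalar curvature. Among several results that combine scalar and Ricci pinching, Gu and Xu \cite[Corollary 3.3 and Theorem 3.5]{GX2} treated $k=2$.

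\hd{Theorem C.} \emph{If $n\geq4$, $M$ is oriented and $\rho_2>(n-2-\varepsilon_n)(c+H^2)$, then $M$ is homeomorphic to a sphere.}
\medskip

These theorems leave out dimension three. There the proof of \cite[Lemma 2.1]{XG1} gives simple connectivity when $Ric_M>\frac65(c+H^2)$, while the conjecture at the end of \cite{XG1} asks for the constant $1$.

In this paper we consider all $n\geq3$ and all $k$. For $(n,k)\neq(3,1)$ define
\begin{equation}\label{delta}
\delta(n,k)=\begin{cases}
n-2-\varepsilon_n,& 1\leq k\leq \frac n2,\\[1mm]
\dfrac{n^2(n-2)}{(n-1)^2}\cdot\dfrac{k-1}{k},& \frac n2<k\leq n.
\end{cases}
\end{equation}
Section 2 contains the lemmas. In Section 3 we prove that $\rho_k>\delta(n,k)(c+H^2)$ implies that $M$ is homeomorphic to a sphere (Theorem 3.1), and that each $\delta(n,k)$ is optimal (Example 3.1). This contains Theorems B and C and joins them to the scalar pinching of Theorem A, which covers $k=n\geq4$. For $(n,k)=(3,1)$ we prove a sphere theorem with the constant $\frac78$ (Theorem 3.3). Thus the conjectured constant $1$ is not the best one in dimension three. The best constant lies in $[\frac34,\frac78]$, and we do not determine it.

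For $n\geq4$ we refine the stable current estimates of \cite{XG1,XLG,GX2}. For $n=3$ and $k\leq2$ we use Morse theory instead. The idea of comparing, point by point, the average numbers of critical points of height functions of different indices is due to Moore \cite{Moore}, who used it in codimension two. It builds on work of Chern--Lashof \cite{CL} and Kuiper \cite{Kuiper}. Our main new tools are estimates for Gaussian $3\times3$ matrices that make this comparison possible in every codimension.

\section{Notations and lemmas}

Submanifolds are immersed, connected and without boundary. They are not assumed orientable. If $c>0$, the inclusion $F^{n+p}(c)\subset\mathbb{R}^{n+p+1}$ turns $M$ into a Euclidean submanifold with squared mean curvature $c+H^2$. So \emph{in all proofs we assume that $M\subset\mathbb{R}^N$ and $c=0$}.

Let $h$ be the second fundamental form, $\xi=\frac1n\tr h$ the mean curvature vector, and $A_\eta$ the shape operator of a normal vector $\eta$. For orthonormal tangent and normal bases $\{e_i\}$ and $\{e_\alpha\}$ write $h_{ij}=h(e_i,e_j)$ and $A_\alpha=A_{e_\alpha}$. The Gauss equation gives
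\begin{equation}\label{Gauss}
Ric=\sum_\alpha\big[(\tr A_\alpha)A_\alpha-A_\alpha^2\big],\qquad R=n^2H^2-S.
\end{equation}
For $0<q<n$ put $r=n-q$ and
$$u=\sum_{i\leq q}h_{ii},\qquad v=\sum_{j>q}h_{jj},\qquad X=\sum_{i\leq q<j}|h_{ij}|^2.$$
We use the following form of the theorem of Lawson--Simons \cite{LS} and Xin \cite{Xin}.

\hd{Theorem 2.1.} \emph{Let $M^n\subset\mathbb{R}^N$ be compact and fix $q$. If $2X<\ip uv$ for every orthonormal basis at every point, then $H_q(M;\mathbb{Z})=H_{n-q}(M;\mathbb{Z})=0$. If $q=1$, then also $\pi_1(M)=0$.}

\hd{Lemma 2.1.} \emph{Suppose that $n\geq4$, or that $n=k=3$. If $2X\geq\ip uv$ for some $1\leq q\leq\frac n2$ and some orthonormal basis at a point, then $\rho_k\leq\delta(n,k)H^2$ at that point.}

\hd{Proof.} For $2\leq q\leq\frac n2$ set
$$W_q=\frac{q^2}{q-1}+\frac{r^2}{r-1}=n+2+\frac1{q-1}+\frac1{r-1}.$$
The smallest of these numbers is $W=W_{[n/2]}$, and $n^2/W=n-2-\varepsilon_n$. Put $\gamma_k=\frac{(k-1)(n-2)}{k(n-1)^2}$. This increases with $k$, and evaluation at $k=[n/2]$ and $k=[n/2]+1$ shows that
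$$\delta(n,k)=n^2\max\{1/W,\gamma_k\}\qquad(n\geq4).$$

Let $0\leq a,b\leq\frac1k$ and $qa+rb=1$. Ky Fan's minimum principle and (\ref{Gauss}) give
\begin{align}
\rho_k&\leq a\sum_{i\leq q}Ric(e_i)+b\sum_{j>q}Ric(e_j)\nonumber\\
&\leq a\big(1-\tfrac1q\big)|u|^2+b\big(1-\tfrac1r\big)|v|^2+(a+b)(\ip uv-X).\label{weights}
\end{align}
Since $X\geq\max\{0,\frac12\ip uv\}$, we have $\ip uv-X\leq s\ip uv$ for all $s\in[\frac12,1]$. Hence $\rho_k\leq\gamma|u+v|^2=\gamma n^2H^2$ whenever
\begin{equation}\label{adm}
a\big(1-\tfrac1q\big)\leq\gamma,\qquad b\big(1-\tfrac1r\big)\leq\gamma,\qquad 2\gamma\leq a+b\leq4\gamma.
\end{equation}

\emph{Case I: $q\geq2$.} If $\frac{kq}{q-1}\leq W_q$, take $\gamma=1/W_q\leq1/W$, $a=\frac{\gamma q}{q-1}$ and $b=\frac{\gamma r}{r-1}$. This choice recovers \cite[Lemma 3.1]{GX2}. Otherwise $k>q$, and we take
\begin{equation}\label{choice}
a=\frac1k,\qquad b=\frac{k-q}{kr},\qquad\gamma=\frac1k\cdot\frac{k-q}{n-q}\Big(1-\frac1r\Big)\leq\gamma_k.
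\end{equation}
The condition $\frac{kq}{q-1}>W_q$ says that $a(1-\frac1q)<\gamma$. For both choices $\gamma\leq b\leq a\leq2\gamma$, so (\ref{adm}) holds.

\emph{Case II: $q=1$ and $(k-1)(3n-7)\geq(n-1)^2$.} This includes $n=k=3$. The choice (\ref{choice}) works again, since the assumption is equivalent to $a+b\leq4\gamma$.

\emph{Case III: $q=1$ and $(k-1)(3n-7)<(n-1)^2$.} If $n\geq6$, take
$$\gamma=\frac1{n+3}\leq\frac1W,\qquad a=\frac{3n-7}{n-2}\gamma,\qquad b=\frac{n-1}{n-2}\gamma.$$
Then $b\leq a<\frac1k$, $a+(n-1)b=1$ and (\ref{adm}) holds. If $n=4$ or $5$, then $k\leq2$. We use (\ref{weights}) with $a=\frac12$, $b=\frac1{2(n-1)}$ and $s=\frac12$ to get
\begin{align*}
\rho_k&\leq\tfrac19|v|^2+\tfrac13\ip uv=\tfrac18|u+v|^2-\tfrac1{72}|3u-v|^2&&(n=4),\\
\rho_k&\leq\tfrac3{32}|v|^2+\tfrac5{16}\ip uv=\tfrac{25}{224}|u+v|^2-\tfrac1{224}|5u-2v|^2&&(n=5).
\end{align*}
Here $1/W$ equals $\frac18$ and $\frac2{17}>\frac{25}{224}$, respectively. The lemma follows.
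\medskip

For the rest of this section $n=3$. For symmetric matrices write $\ip AB=\tr AB$, and let $\lambda_2(A)$ be the middle eigenvalue. Define
$$\Phi(A)=\det A\cdot\sgn\lambda_2(A).$$
Thus $\Phi(A)=|\det A|$ if $A$ is definite, and $\Phi(A)=-|\det A|$ otherwise. Let $t$ and the $z_\alpha$ be independent standard Gaussian variables, and let $\E$ denote expectation. The function
$$\varphi=\E\,\Phi\Big(\sum_\alpha z_\alpha A_\alpha\Big)$$
does not depend on the normal basis and is continuous on $M$.

\hd{Lemma 2.2.} \emph{If $M^3\subset\mathbb{R}^N$ is compact and $\int_M\varphi>0$, then $M$ is diffeomorphic to $S^3$.}

\hd{Proof.} The height function $\ip w\cdot$ is critical at $x$ exactly when $w$ is normal at $x$, and its Hessian there is $A_w$. For almost every $w\in\mathbb{R}^N$ it is a Morse function. Let $m_i(w)$ be its number of critical points of index $i$. The map $(x,w)\mapsto w$ from the normal bundle to $\mathbb{R}^N$ has Jacobian $|\det A_w|$. By the area formula,
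$$(2\pi)^{-N/2}\int_{\mathbb{R}^N}(m_0-m_1-m_2+m_3)\,e^{-|w|^2/2}dw=(2\pi)^{-3/2}\int_M\varphi>0.$$
As $\chi(M)=0$, we have $m_0-m_1=m_3-m_2$. So for some Morse height function both numbers are at least $1$. Arrange its handles by index. The $0$- and $1$-handles form a connected handlebody of Euler characteristic $m_0-m_1\geq1$, which must be a ball. Dually, the remaining handles form a ball. Hence $M$ is diffeomorphic to $S^3$ by \cite{Smale}.
\medskip

In the next three lemmas the $B_\alpha$ are traceless symmetric $3\times3$ matrices, and
$$Y=\sum_\alpha z_\alpha B_\alpha,\qquad P=\E Y^2=\sum_\alpha B_\alpha^2.$$
We put
$$\sigma=\tfrac12|Y|^2,\qquad d=\det Y,\qquad y=\lambda_2(Y),\qquad G(Y)=\tfrac12\sigma y^2-\tfrac34y^4.$$
The Cayley--Hamilton theorem yields
$$Y^3=\sigma Y+dI,\qquad\adj Y=Y^2-\sigma I,\qquad\tr Y^4=2\sigma^2,\qquad d=y^3-\sigma y.$$

\hd{Lemma 2.3.} \emph{For every traceless symmetric $\Lambda$,}
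\begin{equation}\label{basic}
\sum_\alpha\ip\Lambda{B_\alpha}^2\leq3\ip P{\Lambda^2}-\tfrac12|\Lambda|^2\tr P.
\end{equation}
\emph{Moreover, $P\leq\frac23(\tr P)I$, $\tr P^2\leq\frac12(\tr P)^2$ and $\E|Y|^4\leq6\tr P^2$.}

\hd{Proof.} If $\Lambda={\rm diag}(l_1,l_2,l_3)$ and $B$ is traceless and symmetric, expansion gives
$$3\ip{B^2}{\Lambda^2}-\tfrac12|\Lambda|^2|B|^2-\ip\Lambda B^2=\sum_{i<j}(l_i-l_j)^2B_{ij}^2.$$
This proves (\ref{basic}). The next two inequalities follow by summation from $B^2\leq\frac23|B|^2I$ and $|B^2|=|B|^2/\sqrt2$. Finally, $\E|Y|^4=(\tr P)^2+2\sum_{\alpha,\beta}\ip{B_\alpha}{B_\beta}^2$, and we apply (\ref{basic}) with $\Lambda=B_\beta$. (This last bound is a case of the noncommutative Khintchine inequality \cite{Buchholz}.)

\hd{Lemma 2.4.} \emph{Let $T\geq0$ be symmetric, with trace $3$ and largest eigenvalue $a<3$. Put $\omega(a)=\frac{4-a}{6(3-a)^2}$. Then}
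\begin{align}
\sqrt{\pi/2}\;\E\Phi(tT+Y)&\geq2\det T-\ip{\tfrac32I-T}{P}-\omega(a)\tr P^2,\label{low1}\\
\sqrt{\pi/2}\;\E\Phi(tI+Y)&\geq2-\tfrac12\tr P-\E G(Y).\label{low2}
\end{align}

\hd{Proof.} Let $A=tT+Y$. Expand $\det A$ in powers of $t$. Since $\E|t|^3=2\E|t|=2\sqrt{2/\pi}$,
$$\sqrt{\pi/2}\;\E[\sgn t\cdot\det A]=2\det T+\ip T{\E\adj Y}=2\det T-\ip{\tfrac32I-T}{P}.$$
The difference $\Phi(A)-\sgn t\cdot\det A$ equals $-2|\det A|$ where $t\lambda_2(A)<0$, and vanishes almost surely elsewhere. Set
$$L(Y)=\int_{\{t>0:\ \lambda_2(tT+Y)<0\}}|\det(tT+Y)|\,dt.$$
The density of $t$ is at most $(2\pi)^{-1/2}$. Therefore
$$\sqrt{\pi/2}\;\E\Phi(A)\geq2\det T-\ip{\tfrac32I-T}{P}-\E[L(Y)+L(-Y)].$$
Since $T\geq0$, $L(Y)=0$ unless $y<0$. So at most one of $L(Y)$ and $L(-Y)$ is nonzero. If $T=I$ and $y<0$, then $L(Y)=\int_0^{-y}(t^3-\sigma t+d)\,dt=G(Y)$. As $G$ is even, (\ref{low2}) follows.

In general, put $\ell=\sqrt{2/3}\,|Y|$. On the domain of integration $A$ has trace $3t>0$, one positive eigenvalue, which is at most $\ell+at$, and two negative eigenvalues. The absolute values of the latter have sum at most $\ell-(3-a)t$. Hence
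$$L(Y)\leq\frac14\int_0^{\ell/(3-a)}\big(\ell-(3-a)t\big)^2(\ell+at)\,dt=\frac{(4-a)\ell^4}{16(3-a)^2}=\frac{\omega(a)}6|Y|^4.$$
Now Lemma 2.3 gives (\ref{low1}).

\hd{Lemma 2.5.} \emph{Suppose that $P=I+\Theta$, where $\Theta$ is traceless with eigenvalues $\theta_1\geq\theta_2\geq\theta_3$ and norm $\epsilon$. Then}
\begin{equation}\label{G1}
\E G(Y)\leq\tfrac38-\tfrac1{16}\epsilon^2+\tfrac98\theta_1\theta_2\theta_3\leq\tfrac38+\tfrac1{32}(9\theta_1^3-3\theta_1^2).
\end{equation}
\emph{If $\epsilon\leq0.42$, then also}
\begin{equation}\label{G2}
\E G(Y)\leq0.24+0.05\,\epsilon+0.74\,\epsilon^2.
\end{equation}

\hd{Proof.} Write $\partial_\alpha=\partial/\partial z_\alpha$. We use the formula $\E[z_\alpha f]=\E[\partial_\alpha f]$, which holds when $f$ is a polynomial in $Y$ and the Lipschitz function $y$. We have
$$4G=-y\tr Y^3-\tfrac12y^2\tr Y^2=-\sum_\alpha z_\alpha\Big(y\ip{Y^2}{B_\alpha}+\tfrac12y^2\ip Y{B_\alpha}\Big).$$
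With $\Pi=(\sigma-y^2)I-yY-Y^2$, it follows that
$$4\E G=\E\Big[\sum_\alpha(\partial_\alpha y)\ip\Pi{B_\alpha}-2y\ip PY-\tfrac32y^2\Big].$$
If $\nu$ is a unit eigenvector of $Y$ for $y$, then $\Pi=(\sigma-3y^2)\,\nu\otimes\nu$. Here $\sigma-3y^2\geq0$ is the product of the distances from $y$ to the other two eigenvalues. Where $\Pi\neq0$, the eigenvalue $y$ is simple and $\partial_\alpha y=\ip{B_\alpha\nu}\nu$. Since $\sum_\alpha\ip{B_\alpha\nu}\nu^2\leq\ip{P\nu}\nu$, the sum in the last display is at most $\ip\Pi P$. Put $U=\E y^2$ and $V=\E\ip PY^2=\sum_\alpha\ip\Theta{B_\alpha}^2$. Using $\E\sigma=\frac32$ and $\tr P^2=3+\epsilon^2$, we get
\begin{equation}\label{main}
4\E G\leq\tfrac32-\epsilon^2-3\E[y\ip PY]-\tfrac92U\leq\tfrac32-\epsilon^2+3\sqrt{UV}-\tfrac92U.
\end{equation}
By (\ref{basic}) with $\Lambda=\Theta$,
\begin{equation}\label{V}
V\leq\tfrac32\epsilon^2+9\theta_1\theta_2\theta_3.
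\end{equation}
As $3\sqrt{UV}-\frac92U\leq\frac12V$, the first inequality in (\ref{G1}) follows. The second follows from $\epsilon^2\geq\frac32\theta_1^2$ and $\theta_2\theta_3\leq\frac14\theta_1^2$.

To prove (\ref{G2}) we first bound $\E d^2$. Since $3d=\sum_\alpha z_\alpha\ip{Y^2}{B_\alpha}$ and $\partial_\alpha d=\ip{Y^2}{B_\alpha}$, integration by parts gives
$$\E[d\ip PY]=V,\qquad3\E d^2=\E\sum_\alpha\ip{Y^2}{B_\alpha}^2+2V.$$
The matrix $\Lambda=Y^2-\frac23\sigma I$ is traceless, with $|\Lambda|^2=\frac23\sigma^2$ and $3\Lambda^2=3dY-\sigma Y^2+\frac43\sigma^2I$. So (\ref{basic}) gives
$$\sum_\alpha\ip{Y^2}{B_\alpha}^2\leq3d\ip PY+\sigma^2-\sigma\ip\Theta\Lambda\leq3d\ip PY+\big(1+\sqrt{2/3}\,\epsilon\big)\sigma^2.$$
Lemma 2.3 gives $\E\sigma^2\leq\frac32(3+\epsilon^2)$. Now let $\epsilon\leq0.42$. Then $V\leq\frac94\epsilon^2$, by (\ref{V}) and $|\theta_1\theta_2\theta_3|\leq\epsilon^3/(3\sqrt6)$. Consequently
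$$\E d^2\leq\tfrac53V+\tfrac12\big(1+\sqrt{2/3}\,\epsilon\big)(3+\epsilon^2)\leq\tfrac32+\tfrac54\epsilon+\tfrac92\epsilon^2.$$
Next, $G\leq\frac12y^2(\sigma-y^2)=\frac12|yd|$, so $U\geq\frac65\E G-\frac9{100}\E d^2$. Also $3\sqrt{UV}\leq\frac92\epsilon\sqrt U\leq\frac{45}8\epsilon^2+\frac9{10}U$. Substituting in (\ref{main}), we find
$$8.32\,\E G\leq1.5+4.625\,\epsilon^2+0.324\,\E d^2\leq1.986+0.405\,\epsilon+6.083\,\epsilon^2,$$
which implies (\ref{G2}).

\section{Sphere theorems for submanifolds}

We begin with the main theorem. Its case $(n,k)=(3,2)$ is proved, in a stronger form, as Theorem 3.2.

\hd{Theorem 3.1.} \emph{Let $M^n$ $(n\geq3)$ be a compact submanifold of $F^{n+p}(c)$, $c\geq0$. Let $1\leq k\leq n$ and $(n,k)\neq(3,1)$. If
$$\rho_k>\delta(n,k)(c+H^2),$$
with $\delta(n,k)$ as in (\ref{delta}), then $M$ is homeomorphic to a sphere. If $n\leq6$, it is diffeomorphic to $S^n$.}

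\hd{Proof.} Let $(n,k)\neq(3,2)$. By Lemma 2.1, $2X<\ip uv$ for all $q\leq\frac n2$ and all orthonormal bases. By Theorem 2.1, $M$ is a simply connected homology sphere. The solution of the Poincar\'e conjecture in all dimensions shows that $M$ is homeomorphic to $S^n$.

The spheres of dimensions $3$, $5$ and $6$ have only one smooth structure. For $n=4$, take $q=2$. The Gauss equation gives $2|R_{1234}|\leq X$, and so
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq\ip uv-2X>0.$$
Thus $M$ has positive isotropic curvature. A compact simply connected four-manifold with this property is diffeomorphic to $S^4$ \cite{Hamilton,CZ}.

\hd{Theorem 3.2.} \emph{Let $M^3$ be a compact submanifold of $F^{3+p}(c)$, $c\geq0$. If $\rho_2\geq\frac98(c+H^2)$, then $M$ is diffeomorphic to $S^3$.}

\hd{Proof.} We show that at each point either $\varphi>0$, or every $A_\eta$ is singular and so $\varphi=0$. The second alternative fails at a point farthest from the origin. Lemma 2.2 then gives the result.

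Where $H=0$, we have $R\geq0$, and $h=0$ by (\ref{Gauss}). Elsewhere rescale so that $H=1$, and include $\xi$ in the normal basis. Then $\varphi=\E\Phi(tT+Y)$, where $T=A_\xi$ and the $B_\alpha$ are the other shape operators. Also $Ric=3T-T^2-P$. Write $T={\rm diag}(a_1,a_2,a_3)$ with $a_1\geq a_2\geq a_3$, and put
$$x_i=\tfrac32-a_i,\qquad b_i=a_i-1,\qquad D=a_1a_2a_3,\qquad N_l=P_{ii}+P_{jj},$$
where $\{i,j,l\}=\{1,2,3\}$. The assumption $Ric(e_i)+Ric(e_j)\geq\frac94$ becomes
\begin{equation}\label{N}
0\leq N_l\leq n_l:=\tfrac94-x_i^2-x_j^2=2a_ia_j-x_l^2.
\end{equation}
Hence $a_3\geq0$. If $a_3=0$, then $N_1=N_2=0$, so $P=0$ and every $A_\eta$ is singular. Assume from now on that $a_3>0$.

Since $a_1=x_2+x_3$, (\ref{N}) gives $a_1\leq3/\sqrt2$, so $0\leq b_1\leq\frac54$. Summing (\ref{N}) gives $\tr P\leq\frac{21}8-|b|^2\leq\frac{21}8-\frac32b_1^2$. The inequality $\omega(a_1)(\frac{21}8-\frac32b_1^2)\leq\frac12$ is equivalent to
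$$11-25b_1+20b_1^2-4b_1^3\geq0.$$
This holds because the left side is at least $11-25b_1+15b_1^2>0$. By Lemma 2.3, $\omega(a_1)\tr P^2\leq\frac14\tr P$. So (\ref{low1}) yields
$$\sqrt{\pi/2}\;\varphi\geq2D-Q,\qquad Q:=\sum_i\big(x_i+\tfrac14\big)P_{ii}=\sum_l\big(a_l-\tfrac58\big)N_l.$$

\emph{Case I: $a_3\geq\frac58$.} By (\ref{N}) and expansion,
$$2D-Q\geq2D-\sum_l\big(a_l-\tfrac58\big)n_l=\tfrac1{32}+\tfrac34|b|^2-b_1b_2b_3.$$
This is positive, as $b_1b_2b_3=\frac13\sum b_i^3\leq\frac13b_1|b|^2$.

\emph{Case II: $a_3<\frac58$.} The bound $P_{33}\leq\frac23\tr P$ means that $N_3\geq\frac15(N_1+N_2)$. With $\tau=\frac34-\frac15a_3$, we get
$$Q\leq(a_1-\tau)N_1+(a_2-\tau)N_2.$$
By (\ref{N}), $N_l\leq2D/a_l$. If $a_2<\tau$, then $Q\leq2D(1-\tau/a_1)<2D$. If $a_2\geq\tau$, then
$$Q\leq2D\Big(2-\frac\tau{a_1}-\frac\tau{a_2}\Big)\leq2D\Big(2-\frac{4\tau}{3-a_3}\Big)<2D.$$
Thus $\varphi>0$ in both cases, and Theorem 3.2 is proved.
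\medskip

We now check that none of the constants $\delta(n,k)$ can be lowered.

\hd{Example 3.1.} Each submanifold below lies in a round Euclidean sphere. After rescaling, that sphere embeds as a totally umbilic submanifold of a space form of any given curvature $c\geq0$, and $c+H^2$ equals the squared Euclidean mean curvature. So it suffices to take $c=0$.

(i) Let $n\geq4$, $q=[n/2]$ and $r=n-q$. The product $S^q(\sqrt{q-1})\times S^r(\sqrt{r-1})\subset\mathbb{R}^{n+2}$ has $Ric\equiv1$ and $n^2H^2=W_q$. Hence $\rho_k=(n-2-\varepsilon_n)H^2$ for all $k$.

(ii) Let $n\geq3$. The product $S^1(\ell)\times S^{n-1}(1)\subset\mathbb{R}^{n+2}$ has $\rho_k=\frac{k-1}k(n-2)$ and $n^2H^2=(n-1)^2+\ell^{-2}$. For $k>\frac n2$, the ratio $\rho_k/H^2$ tends to $\delta(n,k)$ as $\ell\to\infty$. This limit exceeds $n-2$, so $[n/2]$ is the largest $k$ for which the constant of Xu and Gu suffices.

(iii) The Veronese embedding of $\mathbb{R}P^3$ is minimal in $S^8(1)\subset\mathbb{R}^9$ and has sectional curvature $\frac38$. As a Euclidean submanifold it satisfies $Ric\equiv\frac34H^2$.

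\hd{Remark 3.1.} The hypothesis of Theorem 3.1 allows much smaller Ricci curvature than Theorem B does. Let $n\geq4$ be even. For a Euclidean hypersurface with principal curvatures proportional to $(\lambda,1,\dots,1)$, the condition $\rho_{n/2}>(n-2)H^2$ reads $(n^2+2n-4)\lambda>(n-2)(1+\lambda^2)$. This holds for $\frac1n\leq\lambda\leq1$, hence on the prolate ellipsoid of revolution with axis ratio $\sqrt n$. Along its equator $Ric_{\min}<\frac n{n-1}H^2$.
\medskip

It remains to treat the Ricci curvature itself in dimension three.

\hd{Theorem 3.3.} \emph{Let $M^3$ be a compact submanifold of $F^{3+p}(c)$, $c\geq0$. If
$$Ric_M\geq\tfrac78(c+H^2),$$
then $M$ is diffeomorphic to $S^3$.}

\hd{Proof.} Where $H=0$ we again have $h=0$ and $\varphi=0$, and $H$ does not vanish identically. By Lemma 2.2, it suffices to show that $\varphi>0$ at each point where $H>0$.

At such a point $3A_\xi=Ric+\sum A_\alpha^2>0$. Choose $\eta_0$ to maximize $\det A_\eta$ among the unit normals with $A_\eta\geq0$, and put $T=A_{\eta_0}$. Then $T>0$, and $\tr(T^{-1}A_\eta)=0$ for all $\eta\perp\eta_0$. Rescale so that $\tr T=3$, which gives $H\geq1$. For an orthonormal basis $\{e_\alpha\}$ of $\eta_0^\perp$, the matrices $B_\alpha=T^{-1/2}A_\alpha T^{-1/2}$ are traceless. With $Z=tI+Y$, Sylvester's law of inertia gives
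$$\varphi=\E\Phi(T^{1/2}ZT^{1/2})=\det T\cdot\E\Phi(Z).$$

Choose the tangent basis so that $P={\rm diag}(P_1,P_2,P_3)$ with $P_1\geq P_2\geq P_3$, and put $\mu=\frac13\tr P$. If $\mu=0$, then $\varphi>0$. Otherwise Lemma 2.5 applies to $Y/\sqrt\mu$, with $\theta_i=P_i/\mu-1$. By (\ref{low2}), we need only prove
\begin{equation}\label{goal}
J:=\E G(Y/\sqrt\mu)<J_0(\mu):=\frac2{\mu^2}-\frac3{2\mu}.
\end{equation}
The function $J_0$ is decreasing and convex on $(0,2]$.

We first rewrite the curvature assumption. We have $\E\adj Z={\rm diag}(g_1,g_2,g_3)$, where $g_i=1+P_i-\frac32\mu$. Thus $g_1\geq g_2\geq g_3$ and, for $\{i,j,l\}=\{1,2,3\}$,
$$m:=g_1+g_2+g_3=3-\tfrac32\mu,\qquad g_i+g_j=2-P_l,\qquad g_i-\tfrac13m=\mu\theta_i.$$
By (\ref{Gauss}), $\E[\tr(TZ)Z-ZTZ]\geq\frac78T^{-1}$. Put $s_i=T_{ii}>0$, so that $s_1+s_2+s_3=3$. Since $\E\adj Z$ is diagonal, the $(i,i)$ entry on the left is $s_jg_l+s_lg_j$. As $(T^{-1})_{ii}\geq1/s_i$, we obtain
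\begin{equation}\label{three}
s_i(s_jg_l+s_lg_j)\geq\tfrac78,\qquad i=1,2,3.
\end{equation}

Lemma 2.3 gives $\theta_1\leq1$, so $J\leq\frac9{16}<J_0(0.97)$ by (\ref{G1}). We may therefore assume $\mu>0.97$, that is, $\frac13m<0.515$.

\emph{Case I: $g_3<0$.} By (\ref{three}), $s_1s_3g_2\geq\frac78$ and $s_2s_3g_1\geq\frac78$. Hence
$$\frac1{g_1}+\frac1{g_2}\leq\frac87s_3(3-s_3)\leq\frac{18}7.$$
As $g_1\leq2-g_2$, we get $g_2(2-g_2)\geq\frac79$, so $g_2>0.52>\frac13m$. Thus $\theta_1\geq\theta_2>0>\theta_3$, and $J\leq\frac38$ by (\ref{G1}).

Put $w=g_1+g_2\in(0,2]$ and $s=s_1+s_2$. Divide (\ref{three}) by $s_i$ and add the cases $i=1,2$. This gives $(3-s)w+sg_3\geq\frac7{2s}$, so
$$g_3\geq w-\frac{3w}s+\frac7{2s^2}\geq w-\frac9{14}w^2.$$
Hence $\frac{14}9<w\leq2$ and $m\geq2w-\frac9{14}w^2\geq\frac{10}7$. Therefore $\mu\leq\frac{22}{21}$ and $J_0(\mu)\geq\frac{189}{484}>\frac38$.

\emph{Case II: $g_3\geq0$ and $\mu\leq\frac{37}{36}$.} By (\ref{three}), $\frac78\leq s_1(3-s_1)g_2\leq\frac94g_2$. So $P_1\leq2-g_2\leq\frac{29}{18}$, and $\theta_1<\frac23$ because $\mu>0.97$. Now (\ref{G1}) gives $J\leq\frac5{12}<J_0(\frac{37}{36})\leq J_0(\mu)$.

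\emph{Case III: $g_3\geq0$ and $\mu>\frac{37}{36}$.} Here $m<\frac{35}{24}$, and $g_2>0$ by (\ref{three}). Averaging (\ref{three}) with weights $w_i\geq0$ of sum $1$ gives
\begin{equation}\label{avg}
(1-w_1)g_1s_2s_3+(1-w_2)g_2s_1s_3+(1-w_3)g_3s_1s_2\geq\tfrac78.
\end{equation}
Let $\kappa=g_1g_2/(g_1+g_2)$, so that $4\kappa+g_3\leq m$. If $g_3\leq\kappa$, the weights $(g_1,g_2,0)/(g_1+g_2)$ would give
\begin{align*}
\tfrac78&\leq(\kappa-g_3)s_3(3-s_3)+g_3\sum_{i<j}s_is_j\\
&\leq\tfrac94(\kappa-g_3)+3g_3\leq\tfrac35(4\kappa+g_3)\leq\tfrac35m<\tfrac78.
\end{align*}
Hence $g_3>\kappa$, that is, $1/g_3<1/g_1+1/g_2$. With $\Sigma=\sum1/g_i$, the weights $w_i=1-2/(g_i\Sigma)$ are therefore admissible, and (\ref{avg}) gives $\Sigma\leq\frac{48}7$. Using $g_ig_j\leq m^2/4$, we deduce
$$\frac{12\mu^2\epsilon^2}{m^2}\leq\sum_{i<j}\frac{(g_i-g_j)^2}{g_ig_j}=m\Sigma-9\leq\frac{72}7\Big(\frac98-\mu\Big).$$
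So $\mu\leq\frac98$. Since $m/\mu<\frac{105}{74}$, we also get $\epsilon^2\leq1.73\,(\frac98-\mu)$, and in particular $\epsilon<0.42$. Now $J_0(\frac98)=\frac{20}{81}$ and $J_0'(\frac98)<-1.62$. By convexity,
$$J_0(\mu)\geq\tfrac{20}{81}+1.62\big(\tfrac98-\mu\big)\geq0.246+0.93\,\epsilon^2.$$
Together with (\ref{G2}), this yields
$$J_0(\mu)-J\geq0.006-0.05\,\epsilon+0.19\,\epsilon^2>0,$$
the quadratic having negative discriminant. Thus (\ref{goal}) holds in every case, and Theorem 3.3 is proved.

\hd{Remark 3.2.} Our arguments do not cover $c<0$, and Theorem 3.1 makes no claim about the smooth structure when $n\geq7$. Nor do we claim that $\frac78$ is optimal. Example 3.1(iii) suggests the value of the one missing constant.

\hd{Conjecture.} \emph{A compact submanifold $M^3$ of $F^{3+p}(c)$, $c\geq0$, with $Ric_M>\frac34(c+H^2)$ is diffeomorphic to $S^3$.}

\end{document}
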